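\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Existentially Restricted Quantified Constraint Satisfaction\\
under Every Alternation Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\Box$\par\vspace{2mm}}

\newcommand{\qcspe}{\mathsf{QCSP}^{\exists}}
\newcommand{\cons}{\mathcal{C}}
\newcommand{\rel}{\mathcal{R}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\alginf}{\mathsf{Inf}}
\newcommand{\algcons}{\mathsf{Cons}}
\newcommand{\run}{\mathsf{Run}}
\newcommand{\nts}{\mathsf{NTS}}
\newcommand{\conts}{\mathsf{coNTS}}
\newcommand{\alt}{\mathsf{Alt}}

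\begin{document}
\maketitle

\begin{abstract}
Chen proved that existentially restricted quantified constraint satisfaction
is in coNP when the number of alternations is constant and the constraint
language has a fingerprint scheme. We determine the complexity of this problem
for every finite language and every bound $t(n)$ on the number of quantifier
blocks. It is in P if the language has finite duality. For every other
language with a Taylor polymorphism, it is complete for co-nondeterministic
time $n^{O(t(n))}$ with simultaneous polynomial space. For the remaining
languages, it is complete for alternating polynomial time with $t(n)$ blocks.
In particular, with unrestricted alternation it is PSPACE-complete for every
finite language without finite duality. The upper bound comes from showing
that, once one axiom is weakened, fingerprint schemes exist for exactly the
Taylor languages.
\end{abstract}

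\section{Introduction}

\subsection{Background}

The \emph{constraint satisfaction problem (CSP)} asks whether a conjunction of
constraints over a finite domain has a solution. Its complexity depends on the
\emph{constraint language}, the set of relations allowed in constraints.
Bulatov~\cite{bulatov17} and Zhuk~\cite{zhuk20} proved that the CSP of a finite
language is in P if the language has a Taylor polymorphism; otherwise it is
NP-complete. Allowing universal quantifiers gives the \emph{quantified CSP
(QCSP)}.

Chen~\cite{chen05} introduced the \emph{existentially restricted} QCSP. Here the
language governs only the existential variables, and the universal variables
switch constraints on and off. His main theorem~\cite[Theorem~5.4]{chen05}
places this problem in coNP under two hypotheses: the number of quantifier
blocks is constant, and the language has a \emph{fingerprint scheme}, a system
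of short summaries of conjunctions of constraints. He built such schemes from
set function, near-unanimity and Mal'tsev polymorphisms. He conjectured that
the coNP bound holds for every tractable language, and asked for a
classification under bounded alternation and for a study of unbounded
alternation.

For unbounded alternation, PSPACE-hardness is known in particular cases, such
as extended quantified Horn formulas (see~\cite{kbb09}) and, in the standard
QCSP, certain languages with a semilattice polymorphism~\cite{bbcjk09}.
Zhuk~\cite{zhuk24} showed that the standard QCSP of any finite language is in
$\Pi_2^{\mathsf p}$ or is PSPACE-complete.

\subsection{Beyond Bounded Alternation}

We treat bounded and unbounded alternation as the two ends of one scale. An
\emph{alternation bound} is a nondecreasing integer function $t$, computable in
time polynomial in $n$, with $2\le t(n)\le\max(2,n)$. The problem
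$\qcspe_t(\Gamma)$ is the existentially restricted QCSP over $\Gamma$, where a
formula of length $n$ may have at most $t(n)$ nonempty quantifier blocks.

Two families of complexity classes arise. The first is
\[
\nts(t)=\mathsf{NTISP}\big(n^{O(t(n))},\,n^{O(1)}\big),
\]
the problems accepted by a nondeterministic machine that runs in time
$n^{O(t(n))}$ and simultaneously in polynomial space. We write $\conts(t)$ for
the class of complements. The second is $\alt(t)$, the problems definable, on
inputs of length $n$, by $t(n)$ alternating quantifiers over strings of
polynomial length, the last one existential, followed by a polynomial-time
predicate. Hardness always refers to polynomial-time many-one reductions.

A finite language has \emph{finite duality} if, for some constant $c$, every
unsatisfiable finite set of constraints over it has an unsatisfiable subset of
size at most $c$.

\begin{theorem}\label{thm:main}
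Let $\Gamma$ be a finite constraint language and $t$ an alternation bound.
\begin{enumerate}
\item If $\Gamma$ has finite duality, then $\qcspe_t(\Gamma)$ is in P.
\item If $\Gamma$ is Taylor and does not have finite duality, then
$\qcspe_t(\Gamma)$ is $\conts(t)$-complete.
\item If $\Gamma$ is not Taylor, then $\qcspe_t(\Gamma)$ is $\alt(t)$-complete.
\end{enumerate}
Moreover, $\qcspe_t(\Gamma)$ is in $\conts(t)$ for every Taylor language
$\Gamma$, finite or infinite.
\end{theorem}

The language need not contain equality or constants. For constant $t$ we have
$\conts(t)=\mathrm{coNP}$, so Chen's conjecture is the bottom case of the upper
bound. At the top we obtain a dichotomy between P and PSPACE-completeness. In
between, with $\log n$ blocks for example, every language in the second case
captures co-nondeterministic time $n^{O(\log n)}$ with polynomial space.

\subsection{Overview of results}

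Section~\ref{sect:complexity} treats finite duality and proves the lower
bounds. The main difficulty is the upper bound for Taylor languages. When $t$
grows, a refutation of length $n^{O(t)}$ does not fit in polynomial space, so it
does not suffice to guess a small unsatisfiable part of the formula and run a
CSP algorithm on it. Each subgame has to be replaced by a short summary and
then forgotten. Fingerprints do this, and we show that they are available
whenever one could hope for them.

\begin{theorem}\label{thm:iff}
A constraint language has a weak fingerprint scheme if and only if it is
Taylor.
\end{theorem}

``Weak'' means that projecting a fingerprint may overapproximate the projection
of its relation, whereas Chen requires equality.

Our algebraic input is Zhuk's recent theorem on palette
polymorphisms~\cite{zhuk26}. It implies that Taylor CSPs are solved by
singleton tests, or \emph{peeks}: one fixes the value of a variable, enforces
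arc consistency, and solves a relaxation over a finite nilpotent group. We use
the description of this relaxation by words, which comes from work of Barto,
Kompatscher and Zhuk reported in~\cite{zhuk26}, and which
Bodirsky~\cite{bodirsky26} turned into an algorithm.

These algorithms do not directly yield fingerprints. A peek involves the whole
instance, so a peek inside one subgame involves all the other subgames. Our
main technical step (Section~\ref{sect:peeks}) shows that, on a tree-shaped
instance, each peek needs to examine \emph{only its own subtree}. The proof uses
minimal idempotent ultrafilters, as in the proof of the Hales--Jewett theorem
in~\cite{bbh94}. The Hales--Jewett theorem itself was applied to singleton
algorithms by Zhuk~\cite{zhuk25}.

Section~\ref{sect:fingerprints} constructs the fingerprints.
Section~\ref{sect:proof-system} runs Chen's proof system on them in polynomial
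space, and Section~\ref{sect:applications} assembles the results.

\section{Preliminaries}

\subsection{Definitions}

The domain $D$ is a finite set of size $d\ge2$, two of whose elements are
called $0$ and $1$. Relations have positive arity. When a language is infinite,
the relations in an instance are given by listing their tuples.

An \emph{extended constraint} over $\Gamma$ has the form
\[
(y_1=a_1)\wedge\dots\wedge(y_m=a_m)\Rightarrow R(x_1,\dots,x_s),
\]
with $m\ge0$, $R\in\Gamma$, $a_i\in D$, the $y_i$ universal and the $x_i$
existential. Its left side is its \emph{guard}. The problem $\qcspe(\Gamma)$
asks for the truth value over $D$ of a formula
\[
\phi=\exists X_0\,\forall Y_1\,\exists X_1\cdots\forall Y_k\,\exists X_k\ \cons,
\]
where $\cons$ is a conjunction of extended constraints over $\Gamma$ and only
the block $X_0$ may be empty.

A \emph{play} is an assignment $\sigma$ to all universal variables. We write
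$\cons[\sigma]$ for the set of constraints whose guards hold under $\sigma$. The
\emph{expansion} of $\phi$ is the following CSP instance. It has one copy of
each $x\in X_j$ for every assignment to $Y_1\cup\dots\cup Y_j$. For every play
$\sigma$, it has the constraints $\cons[\sigma]$ on the copies determined by
$\sigma$. Solutions of the expansion are winning strategies for the existential
player, so $\phi$ is true exactly when its expansion is satisfiable.

\subsection{Polymorphisms}

A \emph{polymorphism} of $\Gamma$ is an operation on $D$ that, applied
coordinatewise, preserves every relation of $\Gamma$. We call $\Gamma$
\emph{Taylor} if it has a polymorphism satisfying $f(a,b,c,a)=f(b,a,b,c)$.
Idempotence is not required. This is equivalent to having a Taylor
polymorphism, or a weak near-unanimity polymorphism;
see~\cite{kmm14,bodirsky26}. There are finitely many $4$-ary operations, so a
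language is Taylor if all its finite subsets are.

Let $e$ be a unary polymorphism with $e\circ e=e$ and with image $B$ as small as
possible. The restriction of $\Gamma$ to $B$ is the \emph{core} of $\Gamma$. Its
unary polymorphisms are automorphisms, and a set of constraints has a solution
in $D$ exactly when it has one in $B$. The language $\Gamma$ is Taylor exactly
when its core has an idempotent polymorphism satisfying the identity above.

For non-Taylor languages we use the following standard
fact~\cite{bj01,bjk05,kmm14}.

\begin{theorem}\label{thm:nontaylor}
If $\Gamma$ is finite and not Taylor, there are disjoint nonempty sets
$U_0,U_1\subseteq B$ such that, for every $T\subseteq\{0,1\}^s$, the relation
$T^\sharp=\bigcup_{b\in T}U_{b_1}\times\dots\times U_{b_s}$ is definable by an
existentially quantified conjunction of core relations, equalities and
constraints of the form $x=b$ with $b\in B$.
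\end{theorem}

\subsection{Words}

Let $r=\lfloor d/2\rfloor$ and let $P$ be the product of the primes up to $d$.
For words $u,v$ over $D$, write $u\equiv v$ if every word of length at most $r$
occurs as a scattered subword equally often in $u$ and in $v$, modulo $P$. Let
$[u]$ be the class of $u$.

The classes form a finite group $G$ under concatenation. Indeed, consider the
ring of noncommutative polynomials over $\mathbb Z_P$ in variables $z_a$
$(a\in D)$, truncated above degree $r$. The coefficients of
$(1+z_{a_1})\cdots(1+z_{a_\ell})$ are the subword counts of $a_1\cdots a_\ell$,
and each $1+z_a$ is a unit of this finite ring.

The \emph{type} of a word $u$ is the pair
\[
\tp(u)=(\text{the set of letters of }u,\ [u]).
\]
A tuple $(u_1,\dots,u_m)$ of words of length $\ell$ is a \emph{palette tuple}
if, for every letter $a$ occurring in it, some $u_i$ equals $a^\ell$.

\begin{theorem}[Zhuk]\label{thm:zhuk}
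Let $\Gamma$ be Taylor, let $m\ge1$, and let $\ell>1$ satisfy
$\ell\equiv1\pmod P$. Then $\Gamma$ has a polymorphism $h$ of arity $m\ell$ such
that $h(u_1,\dots,u_m)=h(v_1,\dots,v_m)$ for any two palette tuples of words of
length $\ell$ with $\tp(u_i)=\tp(v_i)$ for all $i$.
\end{theorem}

For idempotent Taylor algebras this is~\cite[Corollary~5.32]{zhuk26}; we follow
the formulation in~\cite[Theorem~3.2]{bodirsky26}. As
in~\cite[Lemma~3.3]{bodirsky26}, the general case follows by applying it to the
core and precomposing with $e$, since maps on letters preserve palette tuples
and equality of types.

Put $q=P|G|$, and call a word \emph{admissible} if its length is $1$ modulo $q$.
Appending $q$ copies of one letter changes neither admissibility nor the class
in $G$. For $L\subseteq D$, let $M(L)$ be the finite set of types of admissible
words over $L$, and put $M=M(D)$. A word $w$ whose letters are $s$-tuples has
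coordinate words $w_1,\dots,w_s$ over $D$. For $R\subseteq D^s$, define
\begin{align*}
\widehat R&=\{(\tp(w_1),\dots,\tp(w_s)) : w\text{ an admissible word over }R\},\\
\langle R\rangle&=\{([w_1],\dots,[w_s]) : w\text{ an admissible word over }R\}.
\end{align*}
If $R$ is nonempty, then $\langle R\rangle$ is a coset of a subgroup of $G^s$:
it is the fibre over $1$ of the subgroup of $G^s\times\mathbb Z_q$ generated by
the elements $([a_1],\dots,[a_s],1)$ with $(a_1,\dots,a_s)\in R$.

Types multiply by $(S,g)(S',g')=(S\cup S',gg')$. Concatenating words shows that
$M(L)$ and $\widehat R$ are closed under products in which the number of factors
is $1$ modulo $q$.

Write $A^+$ for the set of nonempty finite sequences over $A$. A sequence in
$M^+$ is a \emph{palette sequence} if it has the entry $\tp(a)$ for each letter
$a$ occurring in any of its entries. We need Theorem~\ref{thm:zhuk} only in the
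following form.

\begin{lemma}\label{lemma:round}
If $\Gamma$ is Taylor, there is a map $\rho$ from palette sequences to $D$ with
the following property. If $R\in\Gamma$, $\gamma\in\widehat R^{\,+}$, and the
coordinate sequences $\gamma_1,\dots,\gamma_s\in M^+$ of $\gamma$ are palette
sequences, then $(\rho(\gamma_1),\dots,\rho(\gamma_s))\in R$.
\end{lemma}

\begin{pf}
We treat each length $m$ separately. There are finitely many candidates for
$\rho$ on sequences of length $m$, so we may assume that $\Gamma$ is finite. By
padding, there is an $\ell>1$ with $\ell\equiv1\pmod q$ such that every element
of $M$, and of each $\widehat R$, is represented by a word of length $\ell$.
Representatives of the entries of a palette sequence form a palette tuple.
Define $\rho$ by applying the operation $h$ of Theorem~\ref{thm:zhuk} to this
tuple; the value does not depend on the representatives. Given $\gamma$,
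represent its entries by $m$ words over $R$ of length $\ell$, and apply $h$ to
these $m\ell$ tuples. The result lies in $R$, and its $j$th coordinate is
$\rho(\gamma_j)$.
\end{pf}

\section{Complexity}\label{sect:complexity}

In this section $\Gamma$ is finite. We begin with the easy case.

\begin{prop}\label{prop:fd}
If $\Gamma$ has finite duality, then $\qcspe(\Gamma)$ is in P.
\end{prop}

\begin{pf}
Let $c$ be the duality constant. Enumerate all lists $E_1,\dots,E_c$ of extended
constraints of $\phi$, with repetitions allowed. Also enumerate all chains
${\sim_0}\supseteq{\sim_1}\supseteq\dots\supseteq{\sim_k}$ of equivalence
relations on $\{1,\dots,c\}$ in which $\sim_0$ has a single class. There are at
most $(k+1)^{c^2}$ chains. Declare $\phi$ false if some choice passes both of
the following tests.
\begin{enumerate}
\item For each $j\ge1$ and each class of $\sim_j$, the guards of the $E_i$ in
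that class never demand two different values of one variable of $Y_j$.
\item Give each $E_i$ its own copies of the existential variables, and identify
the $i$th and $i'$th copies of $x\in X_j$ whenever $i\sim_j i'$. The $c$
resulting constraints, without guards, are unsatisfiable.
\end{enumerate}
This takes polynomial time.

If $\phi$ is false, its expansion contains $c$ constraints, possibly repeated,
that are jointly unsatisfiable. Let them arise from $E_1,\dots,E_c$ under plays
$\sigma_1,\dots,\sigma_c$, and put $i\sim_j i'$ when $\sigma_i$ and
$\sigma_{i'}$ agree on $Y_1,\dots,Y_j$. Both tests pass. Conversely, the first
test gives plays $\sigma_i$ that satisfy the guards and whose restrictions to
$Y_j$ depend only on the $\sim_j$-class of $i$. These plays map the instance of
the second test homomorphically into the expansion, so $\phi$ is false.
\end{pf}

Without finite duality, we can express graph connectivity. The gadget is the
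``pinch'' of Larose, Loten and Tardif~\cite{llt07}; see also the
logspace-hardness result of Larose and Tesson~\cite{lt09}.

Let $K$ be a finite undirected graph with distinct terminals $v^-$ and $v^+$.
The instance $I(K)$ has a variable $v_{a,b}$ for each vertex $v$ and all
$a,b\in D$. At the terminals we make identifications: $v^-_{a,b}$ is the same
variable for all $b$, and $v^+_{a,b}$ is the same variable for all $a$. Each edge
$\{u,v\}$ contributes all the constraints
\[
R(w^1_{a_1,b_1},\dots,w^s_{a_s,b_s}),
\]
where $R\in\Gamma$, both $(a_1,\dots,a_s)$ and $(b_1,\dots,b_s)$ lie in $R$, and
$w^1,\dots,w^s\in\{u,v\}$.

\begin{lemma}\label{lemma:pinch}
If $\Gamma$ does not have finite duality, then $I(K)$ is unsatisfiable if and
only if $v^-$ and $v^+$ are connected in $K$.
\end{lemma}

This is essentially in~\cite{llt07}, and the appendix gives a proof. We combine
it with the recursive subdivision of computations due to
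Savitch~\cite{savitch70} and Nepomnja\v{s}\v{c}i\u{\i}~\cite{nep70}.

\begin{lemma}\label{lemma:machine}
Suppose $\Gamma$ does not have finite duality, and fix a nondeterministic
machine. Given an input $w$, a space bound $S$, an integer $k\ge1$ and a power of
two $m\ge2$, one can construct, in time polynomial in $|w|+S+k+m$, an instance of
$\qcspe(\Gamma)$ with $2k$ blocks that is false if and only if the machine
accepts $w$ within space $S$ and $m^k$ steps.
\end{lemma}

\begin{pf}
Allow idle steps. Acceptance is expressed by the sentence
\[
\exists c^1\,\forall i_1\,\exists c^2\cdots\forall i_{k-1}\,\exists c^k\ \Theta,
\]
where each $c^j=(c^j_0,\dots,c^j_m)$ is a sequence of configurations and each
$i_j$ ranges over $\{1,\dots,m\}$. Here $\Theta$ says that $c^1_0$ is initial,
that $c^1_m$ is accepting, that
$(c^{j+1}_0,c^{j+1}_m)=(c^j_{i_j-1},c^j_{i_j})$ for $j<k$, and that consecutive
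entries of $c^k$ are one step apart. Encode everything in binary, and add the
gate variables of a circuit for $\Theta$ to the last block. This gives a
Boolean sentence
\[
\exists Z_1\,\forall J_1\,\exists Z_2\cdots\forall J_{k-1}\,\exists Z_k\
(\psi_1\wedge\dots\wedge\psi_{m_k}),
\]
where the $\psi_i$ are clauses, $m_k\ge1$, and $J_j$ consists of $\log_2m$ bits
encoding $i_j$. Put $m_j=m$ for $j<k$.

Our formula has $X_0=\emptyset$, $Y_1=Z_1$, and $Y_j=J_{j-1}\cup Z_j$ for $j>1$.
The block $X_j$ holds the variables belonging to vertices
$p^j_0,\dots,p^j_{m_j}$, with terminals $v^-=p^1_0$ and $v^+=p^1_{m_1}$. We
include the constraints of the following edges, under the stated guards.
\begin{itemize}
\item For $j<k$ and $1\le i\le m$: the edges $\{p^j_{i-1},p^{j+1}_0\}$ and
$\{p^{j+1}_{m_{j+1}},p^j_i\}$, guarded by ``$J_j$ encodes $i$''.
\item For each literal of each clause $\psi_i$: the edge $\{p^k_{i-1},p^k_i\}$,
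guarded by that literal.
\end{itemize}
The guards mention only $0$ and $1$. Replacing every other universal value by
$0$ therefore maps the expansion homomorphically into the part given by Boolean
plays. So we may restrict attention to these plays.

For a Boolean assignment $\sigma$ to $Y_1,\dots,Y_j$, let $K_\sigma$ be the graph
on the copies of the vertices of levels $j,\dots,k$ indexed by $\sigma$ and its
extensions. We claim that $p^j_0$ and $p^j_{m_j}$ are connected in $K_\sigma$
exactly when the rest of the Boolean sentence is true under $\sigma$. For $j=k$,
the edge $\{p^k_{i-1},p^k_i\}$ is present exactly when $\psi_i$ holds. For $j<k$,
the graph $K_\sigma$ consists of $p^j_0,\dots,p^j_m$ and of disjoint graphs
$K_{\sigma,i,z}$, one for each value $i$ of $J_j$ and $z$ of $Z_{j+1}$. The two
ends of $K_{\sigma,i,z}$ are attached to $p^j_{i-1}$ and $p^j_i$. Thus $p^j_0$
and $p^j_m$ are connected exactly when, for every $i$, some $K_{\sigma,i,z}$
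connects its ends. The claim follows by induction.

The restricted expansion is the disjoint union of the instances $I(K_\sigma)$
over the Boolean assignments $\sigma$ to $Y_1$. Lemma~\ref{lemma:pinch} finishes
the proof.
\end{pf}

\begin{prop}\label{prop:nts-hard}
If $\Gamma$ does not have finite duality, then $\qcspe_t(\Gamma)$ is
$\conts(t)$-hard for every alternation bound $t$.
\end{prop}

\begin{pf}
Consider a machine running in time $n^{c\,t(n)}$ and polynomial space. Apply
Lemma~\ref{lemma:machine} with $k=\lfloor t(n)/2\rfloor\ge t(n)/3$, and with $m$
the least power of two exceeding $n^{3c}$. Pad the formula with dummy variables
to length at least $n$. Since $t$ is nondecreasing, it obeys the alternation
bound.
\end{pf}

\begin{prop}\label{prop:alt-hard}
If $\Gamma$ is not Taylor, then $\qcspe_t(\Gamma)$ is $\alt(t)$-complete for
every alternation bound $t$.
\end{prop}

\begin{pf}
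Membership is immediate. For hardness, by the Cook--Levin construction and
padding, it suffices to translate a quantified 3-CNF sentence whose last block
is existential, without adding blocks. We may let the existential variables
range over the domain $B$ of the core, as this does not affect satisfiability of
the expansion. Take $U_0,U_1$ from Theorem~\ref{thm:nontaylor}, fix
$u_0\in U_0$ and $u_1\in U_1$, and fix $\kappa:D\to\{0,1\}$ with $\kappa(0)=0$
and $\kappa(1)=1$.

Replace each existential variable $z$ by a variable $x_z$ constrained to
$U_0\cup U_1$. Keep each universal variable $z$, put a variable $x_z$ in the next
block, and add $(z=a)\Rightarrow(x_z=u_{\kappa(a)})$ for all $a\in D$. Replace
each clause, with relation $T$, by $T^\sharp$ on the corresponding variables
$x_z$. Expand the definitions of these relations and of $U_0\cup U_1$, placing
the auxiliary variables in the last block. The resulting formula has the same
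truth value. It remains to remove equalities and constants.

The equalities are unguarded. Remove each by substituting the earlier variable
for the later one, which stays in the prefix as a dummy.

For the constants, add variables $c_b$ $(b\in B)$ to the first nonempty
existential block. Add the set $\Delta$ of all constraints
$R(c_{b_1},\dots,c_{b_s})$ with $R\in\Gamma$ and $(b_1,\dots,b_s)\in R\cap B^s$.
The solutions of $\Delta$ in $B$ are the automorphisms of the core. Replace each
constraint $x=b$ by a copy of $\Delta$ with $x$ in place of $c_b$, under the same
guard. Two bijections that agree off $b$ are equal, so in the presence of
$\Delta$ this copy says exactly that $x=c_b$. A winning strategy for the old
formula gives one for the new formula by setting $c_b=b$. Conversely, given a
winning strategy for the new formula, apply the inverse of the automorphism
$b\mapsto c_b$ to all existential values. This is a legal strategy because the
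$c_b$ are chosen in the first nonempty existential block.
\end{pf}

\section{Local Peeks}\label{sect:peeks}

A \emph{forest instance} consists of a partially ordered set $V$ of variables
and a set $\cons$ of constraints, both possibly infinite. We require that the
predecessors of each variable form a finite chain, and that the variables of
each constraint form a chain. The \emph{roots} are the minimal variables.

For $x\in V$, let $V_x$ be the set of variables comparable with $x$, and let
$\cons_x$ be the set of constraints that contain some variable $y\ge x$. All
variables of these constraints lie in $V_x$.

\begin{definition}
Fix nonempty lists $L_y\subseteq D$ for $y\in V$. A \emph{local solution at $x$}
is a map $\mu$ on $V_x$ such that $\mu(y)\in M(L_y)$ for all $y\in V_x$, and
$(\mu(y_1),\dots,\mu(y_s))\in\widehat R$ for each $R(y_1,\dots,y_s)\in\cons_x$.
It is a \emph{local peek at $(x,a)$} if $\mu(x)=\tp(a)$.
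\end{definition}

A local peek assigns types to the predecessors of $x$, but this assignment need
not extend to the other branches in which those predecessors occur.

\begin{theorem}\label{thm:peeks}
Let $\Gamma$ be Taylor. Suppose that a forest instance over $\Gamma$, with
nonempty lists $L_x$, has a local peek at $(x,a)$ for every variable $x$ and every
$a\in L_x$. Then the instance has a solution.
\end{theorem}

We recall some standard facts from~\cite[Chapters~1, 2 and~4]{hs12}. By a
\emph{compact semigroup} we mean a nonempty compact Hausdorff right topological
semigroup. Products and nonempty closed subsemigroups of compact semigroups are
compact semigroups. Idempotents are ordered by $e\preceq e'$ if $e=ee'=e'e$.
\begin{itemize}
\item A compact semigroup has an idempotent and a smallest two-sided ideal. An
idempotent is minimal exactly when it lies in that ideal. Every idempotent has a
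minimal idempotent below it.
\item For a finite nonempty set $A$, concatenation extends to the space
$\beta A^+$ of ultrafilters on $A^+$, making it a compact semigroup in which
$A^+$ is dense. A map $A\to A'$ induces, by taking images of ultrafilters, a
continuous homomorphism $\beta A^+\to\beta A'^+$. The ultrafilters that contain a
given two-sided ideal of $A^+$ form a two-sided ideal of $\beta A^+$.
\end{itemize}
Two consequences follow. A surjective homomorphism between compact semigroups
sends minimal idempotents to minimal idempotents, because the preimage of the
smallest ideal is an ideal. Also, a minimal idempotent of $\beta A^+$ has every
two-sided ideal of $A^+$ as a member.

\vspace{2mm}
\begin{pf} (Theorem~\ref{thm:peeks})
For a variable $x$, put $M_x=M(L_x)$. For a constraint $C=R(y_1,\dots,y_s)$, put
$M_C=\widehat R\cap(M_{y_1}\times\dots\times M_{y_s})$. This set is nonempty
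because there is a local solution at $y_1$. For $v\in V\cup\cons$, let
$W_v=\beta M_v^+$. The coordinate projections induce continuous homomorphisms
$p_{C,j}:W_C\to W_{y_j}$.

Let $T$ be the set of families $(e_v)\in\prod_{v\in V\cup\cons}W_v$ such that
\[
p_{C,j}(e_C)=e_{y_j}\qquad\text{for every constraint $C=R(y_1,\dots,y_s)$ and
every $j$.}
\]
Define $T_x$ in the same way with the index set $V_x\cup\cons_x$. These sets are
closed in the respective products, and are closed under multiplication.

\paragraph{The projection $T_x\to W_x$ is surjective.}
Each element of $M_x$ is the type of an admissible word $a_1\cdots a_\ell$ over
$L_x$. The pointwise product of local peeks at $(x,a_1),\dots,(x,a_\ell)$ is a
local solution at $x$ that gives this type to $x$. A local solution at $x$ defines
an element of $T_x$ whose coordinates are sequences of length one. Hence the
image of $T_x$ in $W_x$ contains every sequence of length one. Being a
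subsemigroup, it contains $M_x^+$. Being compact, it is all of $W_x$.

In particular, each $T_x$ is nonempty. The sets $V_x\cup\cons_x$, for the roots
$x$, partition $V\cup\cons$. So $T$ is the product of the corresponding $T_x$,
and is a compact semigroup. Choose a minimal idempotent $e\in T$.

\paragraph{Every $e_x$ is minimal in $W_x$.}
Suppose not, and choose $x$ so that $e_x$ is not minimal but $e_y$ is minimal for
all $y<x$. The restriction of $e$ to $V_x\cup\cons_x$ is an idempotent of $T_x$.
Let $e'$ be a minimal idempotent of $T_x$ below it. By surjectivity, $e'_x$ is
minimal, so $e'_x\ne e_x$. For $y<x$ we have $e'_y\preceq e_y$, and therefore
$e'_y=e_y$.

Let $e''$ agree with $e'$ on $V_x\cup\cons_x$ and with $e$ elsewhere. The
equations defining $T$ hold for the constraints in $\cons_x$, because
$e'\in T_x$. A constraint outside $\cons_x$ contains no variable $y\ge x$. So
neither its own coordinate nor those of its variables have changed, and its
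equations still hold. Thus $e''$ is an idempotent of $T$ strictly below $e$, a
contradiction.

\paragraph{Rounding.}
The sequences in $M_x^+$ that contain $\tp(a)$ for every $a\in L_x$ form a
two-sided ideal. This ideal belongs to $e_x$, and it consists of palette
sequences. With $\rho$ as in Lemma~\ref{lemma:round}, there is therefore a unique
$f(x)\in D$ such that
\[
A_x=\{\alpha\in M_x^+:\alpha\text{ is a palette sequence and }\rho(\alpha)=f(x)\}
\]
belongs to $e_x$. Consider a constraint $C=R(y_1,\dots,y_s)$. For each $j$, the
set $\{\gamma\in M_C^+:\gamma_j\in A_{y_j}\}$ belongs to $e_C$, since
$p_{C,j}(e_C)=e_{y_j}$. These $s$ sets have a common element $\gamma$.
Lemma~\ref{lemma:round} gives $(f(y_1),\dots,f(y_s))\in R$, so $f$ is a solution.
\end{pf}

\section{Fingerprints}\label{sect:fingerprints}

We write $\pr_l$ for projection onto the first $l$ coordinates.

\begin{definition}\label{def:scheme}
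A \emph{weak fingerprint scheme} for $\Gamma$ is a set of objects, called
\emph{fingerprints}, with the following structure.
\begin{enumerate}
\item Each fingerprint $F$ has an arity $n\ge0$, a relation
$\rel(F)\subseteq D^n$, and an encoding of size polynomial in $n$. Some
fingerprints are \emph{void}; this is decidable in polynomial time, and implies
$\rel(F)=\emptyset$. There is a fingerprint $\top$ of arity $0$ with
$\rel(\top)\neq\emptyset$.
\item For $l\le n$, a fingerprint $\pi_lF$ of arity $l$ is computable in
polynomial time. It is void exactly when $F$ is. We have
$\pi_j\pi_lF=\pi_jF$ for $j\le l$, and
\begin{equation}\label{eq:weak}
\pr_l\rel(F)\subseteq\rel(\pi_lF).
\end{equation}
\item The fingerprints of arity $n$ carry a partial order $\sqsubseteq$ whose
chains have at most $p(n)$ elements, for a fixed polynomial $p$. The maps $\rel$
and $\pi_l$ are monotone.
\item A polynomial-time algorithm takes a fingerprint $F$ of arity $l$ and a set
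$\cons$ of constraints over $\Gamma$ on $x_1,\dots,x_n$, where $n\ge l$. It
returns a fingerprint $F'=\alginf(F,\cons)$ of arity $n$ with
$\pi_lF'\sqsubseteq F$. Every solution of $\cons$ whose first $l$ values form a
tuple of $\rel(F)$ lies in $\rel(F')$.
\item There is a map $\algcons$ from fingerprints to $D$ such that, whenever
$F'=\alginf(F,\cons)$ is not void, the assignment
$x_i\mapsto\algcons(\pi_iF')$ satisfies $\cons$.
\end{enumerate}
\end{definition}

This follows~\cite[Definitions~4.1 and~4.5]{chen05}, with the preorder there
taken to be antisymmetric. Chen requires equality in~(\ref{eq:weak}), and the
void fingerprints are then those with empty relation. Neither definition asks
that $\algcons$ be computable.

\begin{theorem}\label{thm:scheme}
Every Taylor language has a weak fingerprint scheme with $p(n)=O(n^2)$.
\end{theorem}

\begin{pf}
A fingerprint will record, for each variable and each value, what is currently
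known about the peek at that pair.

\paragraph{The fingerprints.}
A \emph{cell} of arity $n$ is either \emph{dead} or is a tuple
$(S_1,\dots,S_n;H)$, where the $S_j$ are nonempty subsets of $D$ and $H$ is a
coset of a subgroup of $G^n$. In the second case it is \emph{live}. A live cell
\emph{admits} $f\in D^n$ if $f_j\in S_j$ for all $j$ and
$([f_1],\dots,[f_n])\in H$. The dead cell admits nothing. Cells are ordered by
componentwise inclusion, with the dead cell least.

A fingerprint of arity $n$ is either the void fingerprint $\bot_n$, or a family
$F=(Q^{i,a})_{1\le i\le n,\ a\in D}$ of cells of arity $n$ for which all the lists
\[
L_i(F)=\{a\in D:Q^{i,a}\text{ is live}\}
\]
are nonempty. The empty family is $\top$. Put $\rel(\bot_n)=\emptyset$ and
\[
\rel(F)=\{f\in D^n: Q^{i,f_i}\text{ admits }f\text{ for all }i\}.
\]
Order fingerprints cell by cell, with $\bot_n$ least. Put $\pi_l\bot_n=\bot_l$.
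For other $F$, obtain $\pi_lF$ by keeping the cells with $i\le l$ and truncating
each live one to $(S_1,\dots,S_l;\pr_lH)$.

A proper subcoset has at most half the size, so a cell can decrease only $O(n)$
times. There are $dn$ cells, so chains have length $O(n^2)$. We store a coset as
one element together with $O(n)$ generators of its subgroup. Since $G$ is fixed,
such cosets can be projected, compared and intersected in polynomial time, and
$\langle R\rangle$ can be computed from the list of tuples of
$R$~\cite{fhl80,fv98}. (To intersect two cosets, form their product and impose
the equalities between coordinates one at a time. Each step yields the empty set
or a subcoset of index at most $|G|$.) This establishes conditions 1--3.

\paragraph{Inference.}
Call a non-void fingerprint $F$ of arity $n$ \emph{closed for $\cons$} if each of
its live cells $Q^{i,a}=(S_1,\dots,S_n;H)$ satisfies the following conditions.
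\begin{itemize}
\item[(a)] $S_i=\{a\}$, and $S_j\subseteq L_j(F)$ for all $j$.
\item[(b)] Let $R(x_{j_1},\dots,x_{j_s})$ be a constraint of $\cons$ or a trivial
unary constraint $D(x_j)$, and put
$R'=R\cap(S_{j_1}\times\dots\times S_{j_s})$. Then $R'$ projects onto each of
$S_{j_1},\dots,S_{j_s}$, and $(g_{j_1},\dots,g_{j_s})\in\langle R'\rangle$ for
every $g\in H$.
\end{itemize}
If $F$ is closed for $\cons$, then $\pi_lF$ is closed for those constraints of
$\cons$ whose variables are among $x_1,\dots,x_l$.

Put $\alginf(\bot_l,\cons)=\bot_n$. For other $F$, first extend each live cell to
$(S_1,\dots,S_l,D,\dots,D;H\times G^{n-l})$, and create the cells with $i>l$ as
$(D,\dots,D;G^n)$. Then, as long as (a) or (b) fails, delete the offending values
from a set $S_j$, or intersect $H$ with the violated coset condition. A cell dies
when one of its components becomes empty. Return $\bot_n$ if a list becomes
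empty. After $O(n^2)$ changes we obtain a fingerprint $F'$ that is void or closed
for $\cons$, and $\pi_lF'\sqsubseteq F$.

Let $f$ be a solution of $\cons$ whose first $l$ values form a tuple of
$\rel(F)$. Initially $Q^{i,f_i}$ admits $f$ for every $i$. While this holds, each
$f_j$ is in the $j$th list. Moreover, in each of these cells, the tuple that $f$
gives to a constraint lies in $R'$, and as a word of length one it gives an
element of $\langle R'\rangle$. So every change preserves the property. This
proves condition 4.

\paragraph{The construction mapping.}
We obtain $\algcons$ as a solution of one infinite forest instance. Its variables
are the fingerprints of positive arity that are closed for the empty set of
constraints. We put $E\le F$ if $E$ is a projection of $F$. The list of a variable
$F$ of arity $n$ is $L_n(F)$. Whenever such an $F$ is closed for a constraint
$R(x_{j_1},\dots,x_{j_s})$ with $R\in\Gamma$ and $\max(j_1,\dots,j_s)=n$, we
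include the constraint
\begin{equation}\label{eq:universal}
R(\pi_{j_1}F,\dots,\pi_{j_s}F).
\end{equation}
Closedness passes to projections, so any solution of this instance, extended
arbitrarily to the other fingerprints, satisfies condition 5. By
Theorem~\ref{thm:peeks}, it suffices to find local peeks.

Let $E$ be a variable of arity $i$, and let $a\in L_i(E)$. For every $F\ge E$, of
arity $n$ say, the cell of $F$ indexed by $(i,a)$ is live. Denote it by
$(S^F_1,\dots,S^F_n;H^F)$. If $n>i$, then $H^F$ projects \emph{onto}
$H^{\pi_{n-1}F}$. Starting with any $g^E\in H^E$, we can therefore choose, by
recursion on the arity, elements $g^F\in H^F$ such that $g^F$ extends
$g^{\pi_{n-1}F}$. Define
\[
\mu(\pi_jF)=(S^F_j,g^F_j)\qquad(F\ge E,\ 1\le j\le n).
\]
The choices are compatible, so $\mu$ is well defined on the variables comparable
with $E$.

A constraint~(\ref{eq:universal}) contains a variable $\ge E$ exactly when
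$F\ge E$. In that case, (b) gives an admissible word over $R'$ whose coordinate
words have the classes $g^F_{j_1},\dots,g^F_{j_s}$. Append $q$ copies of each
tuple of $R'$ in turn. The classes do not change, and by (b) the letter sets
become $S^F_{j_1},\dots,S^F_{j_s}$. So $\mu$ sends the scope of the constraint
into $\widehat R$. The same argument for the trivial unary constraints, together
with (a), shows that $\mu(\pi_jF)\in M(L_j(F))$; here $L_j(F)$ is the list of the
variable $\pi_jF$. Finally, $\mu(E)$ is the type of an admissible word over
$\{a\}$, and hence equals $\tp(a)$. Thus $\mu$ is a local peek at $(E,a)$.
\end{pf}

\section{Proof System}\label{sect:proof-system}

We now use the proof system of~\cite[Section~5]{chen05}. Its rules apply
inference at a leaf, compose derivations, and project after instantiating a
universal block. We present it as a nondeterministic procedure, which makes the
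space bound visible, and we check that the inclusion~(\ref{eq:weak}) suffices.

\begin{theorem}\label{thm:upper}
Suppose $\Gamma$ has a weak fingerprint scheme. There is a nondeterministic
algorithm that accepts exactly the false instances of $\qcspe(\Gamma)$. On a
formula of length $n$ with $k$ universal blocks, it runs in time $n^{O(k+1)}$ and
space $n^{O(1)}$, with constants depending only on the scheme.
\end{theorem}

\begin{pf}
List the existential variables as $x_1,x_2,\dots$ in prefix order, and put
$n_j=|X_0|+\dots+|X_j|$. The procedure $\run(j,\sigma,F)$ takes an assignment
$\sigma$ to $Y_1,\dots,Y_j$ and a fingerprint $F$ of arity at most $n_j$. It
returns a fingerprint of arity $n_j$.
\begin{itemize}
\item If $j=k$, return $\alginf(F,\cons[\sigma])$.
\item If $j<k$, guess a number of rounds between $1$ and $p(n_j)$. In each round,
guess an assignment $\tau$ to $Y_{j+1}$, and replace $F$ by
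$\pi_{n_j}\run(j+1,\sigma\tau,F)$. Then return $F$.
\end{itemize}
The algorithm accepts if $\run(0,\emptyset,\top)$ is void. The recursion has depth
$k$ and polynomial branching, and each level stores only a fingerprint, an
assignment and a counter. This gives the time and space bounds.

\paragraph{Soundness.}
Consider one execution, and suppose that some assignment $f$ to the variables of
the expansion satisfies the constraints of all plays visited in it. For an
assignment $\sigma$ to $Y_1,\dots,Y_j$, let $f_\sigma\in D^{n_j}$ list the values
of $f$ along $\sigma$. If a call $\run(j,\sigma,F)$ starts with the appropriate
initial segment of $f_\sigma$ in $\rel(F)$, then $f_\sigma$ lies in the relation
of its output. This follows by induction from condition 4 and~(\ref{eq:weak}).
Hence the final output is not void. In particular, no true formula is accepted.

\paragraph{Completeness.}
By induction, using conditions 2--4, any output $F'$ of a call whose input $F$ has
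arity $l$ satisfies $\pi_lF'\sqsubseteq F$. In particular, from the end of the
first round of a call onwards, its current fingerprint can only decrease.

Call a fingerprint $F$ of arity $n_j$ \emph{good for $\sigma$} if it is void, or
if the part of $\phi$ after the block $X_j$ is true under $\sigma$ and the
assignment $x_i\mapsto\algcons(\pi_iF)$, $i\le n_j$. We show by downward induction
on $j$ that every call has an execution with a good output. For $j=k$ this is
condition 5.

Let $j<k$, and execute the first round arbitrarily. Suppose that the current
fingerprint $F$ is not good. Then there is a $\tau$ such that the assignment given
by $F$ has no winning extension to $X_{j+1}$ under $\sigma\tau$. Guess this
$\tau$, and execute the recursive call so that its output $F'$ is good for
$\sigma\tau$. If $\pi_{n_j}F'=F$, then $F'$ is not void, and its assignment is a
winning extension of that of $F$. This is impossible, so the round strictly
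decreases $F$. By the bound on chains, we reach a good fingerprint within
$p(n_j)$ rounds in total, and we stop there.

If $\phi$ is false, a good output of the outermost call must be void.
\end{pf}

\section{Applications}\label{sect:applications}

\begin{pf} (Theorem~\ref{thm:main})
Theorems~\ref{thm:scheme} and~\ref{thm:upper} place $\qcspe_t(\Gamma)$ in
$\conts(t)$ for every Taylor language. The remaining assertions are
Propositions~\ref{prop:fd}, \ref{prop:nts-hard} and~\ref{prop:alt-hard}.
\end{pf}

\begin{pf} (Theorem~\ref{thm:iff})
One direction is Theorem~\ref{thm:scheme}. Suppose that $\Gamma$ has a weak
fingerprint scheme but is not Taylor. Passing to a subset, we may assume that
$\Gamma$ is finite. Consider the false Boolean sentence
$\exists z\,\forall y\,(z\ne y)$, where $z$ and $y$ are strings of $n$ bits. Put
its matrix in 3-CNF using a final existential block, and apply the translation
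of Proposition~\ref{prop:alt-hard}. The result is a false formula with one
universal block and $|X_0|=n+|B|$.

By Theorem~\ref{thm:upper}, some execution accepts this formula. It visits at most
$p(n+|B|)$ plays, which is less than $2^n$ for large $n$. Choose a string $z$ that
differs from the image under $\kappa$ of every visited play. Encode this string
in the first block, and set $c_b=b$ for all $b\in B$. This assignment extends to
satisfy the constraints of all visited plays. That contradicts the soundness
argument in Theorem~\ref{thm:upper}.
\end{pf}

We next record the two ends of the scale.

\begin{corollary}
Let $\Gamma$ be a finite language without finite duality.
\begin{enumerate}
\item For constant $t\ge2$, the problem $\qcspe_t(\Gamma)$ is coNP-complete if
$\Gamma$ is Taylor. Otherwise it is $\Sigma^{\mathsf p}_t$-complete for odd $t$
and $\Pi^{\mathsf p}_t$-complete for even $t$.
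\item The problem $\qcspe(\Gamma)$ is PSPACE-complete. So is $\qcspe_t(\Gamma)$
for every alternation bound with $t(n)\ge n^\epsilon$, where $\epsilon>0$ is
fixed.
\end{enumerate}
For finite languages with finite duality, all these problems are in P.
\end{corollary}

\begin{pf}
The first item is Theorem~\ref{thm:main} for constant $t$. If
$t(n)\ge n^\epsilon$, then $\conts(t)$ contains a polynomially padded version of
the problem of evaluating quantified Boolean formulas. So
Proposition~\ref{prop:nts-hard} gives PSPACE-hardness, and membership is clear.
The last assertion is Proposition~\ref{prop:fd}.
\end{pf}

Finally, we locate the limit of coNP inclusion. The \emph{nondeterministic
exponential time hypothesis} (see~\cite{cgimps16}) states that, for some
$\epsilon>0$, unsatisfiability of 3-CNF formulas with $v$ variables cannot be
recognized in nondeterministic time $O(2^{\epsilon v})$.

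\begin{corollary}
Assume the nondeterministic exponential time hypothesis. For a finite language
$\Gamma$ and an alternation bound $t$, the problem $\qcspe_t(\Gamma)$ is in coNP
if and only if $\Gamma$ has finite duality, or $\Gamma$ is Taylor and $t$ is
bounded.
\end{corollary}

\begin{pf}
Theorem~\ref{thm:main} gives sufficiency. The hypothesis implies that NP differs
from coNP, which excludes the non-Taylor languages. Suppose that $\Gamma$ lacks
finite duality, that $t$ is unbounded, and that $\qcspe_t(\Gamma)$ is in coNP.

For large $v$, exhaustive search recognizes unsatisfiable 3-CNF formulas in time
$4^v$ and polynomial space. Fix $k$, and apply Lemma~\ref{lemma:machine} with
$m=2^{\lceil2v/k\rceil}$. For large $v$, the resulting formula obeys the bound
$t$. So unsatisfiability is recognized in nondeterministic time
$2^{cv/k}v^{O(1)}$, where $c$ does not depend on $k$. For large $k$ this
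contradicts the hypothesis.
\end{pf}

\section{Discussion}

\subsection{Comparison with the standard model}

In the standard QCSP there are no guards, and universal variables occur directly
in constraints. Suppose that $\Gamma$ together with all one-element unary
relations is Taylor. Given a standard instance, put an existential copy $x_y$ of
each universal variable $y$ in the next block. Use $x_y$ in place of $y$ in the
constraints, and add $(y=a)\Rightarrow(x_y=a)$ for all $a\in D$. This adds no
blocks, so the standard problem with $t(n)$ blocks is also in $\conts(t)$. For
constant $t$, this is the bound conjectured in~\cite[Conjecture~4]{chen12}.

The lower bounds do not transfer. Quantified 2-SAT is in P in the standard
model, although its language lacks finite duality.

\subsection{Conclusions}

Two properties of a finite language, finite duality and a Taylor polymorphism,
determine the complexity of its existentially restricted QCSP at every
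alternation bound. Weak fingerprint schemes give the matching upper bound in
every Taylor case without finite duality. We have not decided whether every
Taylor language has a scheme with equality in~(\ref{eq:weak});
Theorem~\ref{thm:upper} shows that the complexity bounds do not depend on this.

\appendix

\section{Proof of Lemma~\ref{lemma:pinch}}

\begin{pf}
If the terminals are not connected, set $v_{a,b}=a$ on the component of $v^-$,
and $v_{a,b}=b$ elsewhere. This satisfies $I(K)$.

Now suppose that the terminals are joined by a path of length $m\ge1$ and that
$I(K)$ has a solution. We show that $\Gamma$ has finite duality. Along the path,
the solution gives maps $f_0,\dots,f_m:D^2\to D$. The map $f_0$ depends only on
its first argument, and $f_m$ only on its second. If we take two tuples of a
relation $R\in\Gamma$ and apply, in each coordinate, either $f_i$ or $f_{i+1}$,
then the result lies in $R$.

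Let $J$ be a minimal unsatisfiable set of constraints. Call two variables
adjacent if they share a constraint of $J$. Suppose that the variable sets of
$C,C'\in J$ are at distance at least $m$. Let $g$ satisfy $J\setminus\{C'\}$ and
let $g'$ satisfy $J\setminus\{C\}$. Let $\delta(x)$ be the minimum of $m$ and the
distance from $x$ to the variables of $C$, and put
\[
h(x)=f_{\delta(x)}(g(x),g'(x)).
\]
On $C$ we have $h=f_0(g,g)$, and on $C'$ we have $h=f_m(g',g')$, so $h$ satisfies
both. Every other constraint is satisfied by $g$ and $g'$, and on its variables
$\delta$ takes at most two values, which are consecutive. Thus $h$ satisfies $J$,
a contradiction. It follows that the incidence multigraph of variables and
constraints of any such $J$ has diameter at most $2m+2$.

Let $I$ be any unsatisfiable finite instance. By the sparse incomparability lemma
of Feder and Vardi~\cite{fv98}, there are unsatisfiable instances of arbitrarily
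large incidence girth that map homomorphically to $I$. Choose one of girth greater
than $4m+5$, and let $J$ be a minimal unsatisfiable subset of it. By the diameter
bound, the incidence multigraph of $J$ is a tree.

Each branch of this tree at a variable $x$ permits some subset of $D$ as values of
$x$. These subsets have empty intersection, and so do at most $d$ of them. By
minimality, $x$ has degree at most $d$. The degrees of constraints are bounded
because $\Gamma$ is finite. Hence the size of $J$ is bounded independently of $I$.
The image of $J$ in $I$ is an unsatisfiable subset of bounded size, so $\Gamma$ has
finite duality.
\end{pf}

\begin{thebibliography}{99}

\bibitem{bbh94}
V.~Bergelson, A.~Blass, and N.~Hindman.
\newblock Partition theorems for spaces of variable words.
\newblock {\em Proceedings of the London Mathematical Society}, 68:449--476, 1994.

\bibitem{bodirsky26}
M.~Bodirsky.
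\newblock Taylor CSPs are FPT when parameterized by domain size.
\newblock arXiv:2612.43838, 2026.

\bibitem{bbcjk09}
F.~B\"orner, A.~Bulatov, H.~Chen, P.~Jeavons, and A.~Krokhin.
\newblock The complexity of constraint satisfaction games and QCSP.
\newblock {\em Information and Computation}, 207(9):923--944, 2009.

\bibitem{bulatov17}
A.~Bulatov.
\newblock A dichotomy theorem for nonuniform CSPs.
\newblock In {\em FOCS}, 2017.

\bibitem{bj01}
A.~Bulatov and P.~Jeavons.
\newblock Algebraic structures in combinatorial problems.
\newblock Technical Report MATH-AL-4-2001, Technische Universit\"at Dresden, 2001.

\bibitem{bjk05}
A.~Bulatov, P.~Jeavons, and A.~Krokhin.
\newblock Classifying the complexity of constraints using finite algebras.
\newblock {\em SIAM Journal on Computing}, 34(3):720--742, 2005.

\bibitem{cgimps16}
M.~Carmosino, J.~Gao, R.~Impagliazzo, I.~Mihajlin, R.~Paturi, and S.~Schneider.
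\newblock Nondeterministic extensions of the strong exponential time hypothesis
and consequences for non-reducibility.
\newblock In {\em ITCS}, 2016.

\bibitem{chen05}
H.~Chen.
\newblock Existentially restricted quantified constraint satisfaction.
\newblock arXiv:cs/0506059, 2005. Journal version in {\em Information and
Computation}, 207(3):369--388, 2009. Numbering refers to the arXiv version.

\bibitem{chen12}
H.~Chen.
\newblock Meditations on quantified constraint satisfaction.
\newblock arXiv:1201.6306, 2012.

\bibitem{fv98}
T.~Feder and M.~Y. Vardi.
\newblock The computational structure of monotone monadic SNP and constraint
satisfaction: A study through Datalog and group theory.
\newblock {\em SIAM Journal on Computing}, 28(1):57--104, 1998.

\bibitem{fhl80}
M.~Furst, J.~Hopcroft, and E.~Luks.
\newblock Polynomial-time algorithms for permutation groups.
\newblock In {\em FOCS}, 1980.

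\bibitem{hs12}
N.~Hindman and D.~Strauss.
\newblock {\em Algebra in the Stone--\v{C}ech Compactification}.
\newblock De Gruyter, second edition, 2012.

\bibitem{kmm14}
K.~Kearnes, P.~Markovi\'c, and R.~McKenzie.
\newblock Optimal strong Mal'cev conditions for omitting type 1 in locally finite
varieties.
\newblock {\em Algebra Universalis}, 72:91--100, 2014.

\bibitem{kbb09}
H.~Kleine B\"uning and U.~Bubeck.
\newblock Theory of quantified Boolean formulas.
\newblock In {\em Handbook of Satisfiability}. IOS Press, 2009.

\bibitem{llt07}
B.~Larose, C.~Loten, and C.~Tardif.
\newblock A characterisation of first-order constraint satisfaction problems.
\newblock {\em Logical Methods in Computer Science}, 3(4), 2007.

\bibitem{lt09}
B.~Larose and P.~Tesson.
\newblock Universal algebra and hardness results for constraint satisfaction
problems.
\newblock {\em Theoretical Computer Science}, 410(18):1629--1647, 2009.

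\bibitem{nep70}
V.~A. Nepomnja\v{s}\v{c}i\u{\i}.
\newblock Rudimentary predicates and Turing calculations.
\newblock {\em Soviet Mathematics Doklady}, 11:1462--1465, 1970.

\bibitem{savitch70}
W.~J. Savitch.
\newblock Relationships between nondeterministic and deterministic tape
complexities.
\newblock {\em Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{zhuk20}
D.~Zhuk.
\newblock A proof of the CSP dichotomy conjecture.
\newblock {\em Journal of the ACM}, 67(5), 2020.

\bibitem{zhuk24}
D.~Zhuk.
\newblock $\Pi_2^P$ vs PSpace dichotomy for the quantified constraint
satisfaction problem.
\newblock arXiv:2404.03844, 2024.

\bibitem{zhuk25}
D.~Zhuk.
\newblock Singleton algorithms for the constraint satisfaction problem.
\newblock arXiv:2509.18434, 2025.

\bibitem{zhuk26}
D.~Zhuk.
\newblock Universal algorithms for the constraint satisfaction problem.
\newblock arXiv:2612.39321, 2026.

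\end{thebibliography}

\end{document}
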